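\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\def\s{\boldsymbol{\sigma}}
\def\one{\mathbf{1}}
\def\m{\mathfrak{m}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}

\title{Exact Lorentz Invariance of Spin Entanglement and Distillability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the spin entanglement of massive particles in
normalizable states can be exactly the same for all inertial
observers. For any number of particles, with any masses and spins,
every rotationally invariant spin state of full rank is the reduced
state, in all frames at once, of a mixture of two smooth wave packets.
In particular, each Werner state with $1/2<F<1$ yields a strong
{\it isoentangled} and {\it isodistillable} state for every
entanglement measure. Such states had been conjectured not to exist.
We also prove that the conjecture does hold, for the standard
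measures, whenever spin and momentum factorize in some frame.
\end{abstract}

\maketitle

Spin is the most familiar carrier of quantum information, and
entanglement between distant spins is the resource behind many
communication protocols. Observers in relative motion, however, need
not agree on how much of this resource there is. A Lorentz boost
rotates the spin of a massive particle by an angle that depends on its
momentum~\cite{Wigner}. Once the momenta are traced out, both the
entropy of one spin~\cite{PST} and the entanglement of two
spins~\cite{GA} become frame dependent. Lamata, Martin-Delgado, and
Solano~\cite{LMS} showed that a Werner state~\cite{Werner} carried by
narrow Gaussian packets can be distillable for one observer and
separable for another. They also found states that stay distillable
while losing part of their entanglement. They conjectured that no
entangled two-spin state keeps a constant amount of it, and supported
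this by an analytic continuation for factorized Gaussian packets.

Later work showed that bound entanglement is frame dependent as
well~\cite{CH}, and described in detail the spin channels that a fixed
boost induces on factorized states~\cite{Churilov}. Exact invariance
is known in idealized limits. Li and Du~\cite{LiDu} noticed that a
singlet is preserved if the momentum distribution is proportional to
$\delta^3({\bf p}-{\bf q})$. Bartlett and Terno~\cite{BT} built
invariant encodings from particles with equal sharp momenta (see also
Refs.~\cite{CN,SM}). No density operator has such momentum
distributions, and smoothing them brings back a frame-dependent error.
Covariance can also be obtained by redefining the reduced
state~\cite{CR}, but we keep the definition of Refs.~\cite{PST,GA,LMS}.
With that definition, to our knowledge, the conjecture has remained
open for normalizable states.

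We consider $N$ distinguishable particles with masses $m_i>0$ and
spins $j_i$. A state is a density operator $\Omega$ for momenta and
spins, given in a frame $\cal S$. Its reduced spin state after a
proper orthochronous Lorentz transformation $\Lambda$ is denoted by
$\rho_\Lambda$. We use the following notions.

\textit{i) Factorized state}: A state of the form
$\Omega_{\rm mom}\otimes\rho$ in $\cal S$. The momenta may be
correlated among themselves.

\textit{ii) Strong isoentangled (isodistillable) state}~\cite{LMS}: A
state for which $\rho_\Lambda$ is always entangled (distillable) and a
given measure ${\cal E}(\rho_\Lambda)$ does not depend on $\Lambda$.

\textit{iii) Spin-invariant state}: A state for which the matrix
$\rho_\Lambda=\rho$ itself does not depend on $\Lambda$.

If $\rho$ is entangled (distillable), iii) implies ii) for all
measures at once. Since $\Lambda$ may be a rotation, iii) requires
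$\rho$ to be invariant under collective rotations. Our main result is
that, for states of full rank, nothing else is required.

\textit{(A) Every positive definite, rotationally invariant spin state
$\rho$ is the reduced state of a spin-invariant state. The latter can
be chosen as a mixture of two factorized states with smooth momentum
wave functions, supported arbitrarily close to any common velocity of
the particles.}

The second result shows that one factorized state is not enough.

\textit{(B) Let two particles be in a factorized state with spin part
$\rho$. For every $\Lambda$ that is not a rotation, there is an
$\varepsilon>0$, independent of $\rho$ and $\cal E$, such that}
\begin{equation}
{\cal E}(\rho_\Lambda)\le(1-\varepsilon)\,{\cal E}(\rho).
\label{strict}
\end{equation}
\textit{Here $\cal E$ is the distillable entanglement, or any convex
measure that is invariant under local unitaries and vanishes on
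separable states.}

Both statements are exact, with no expansion in the packet width or in
the rapidity.

We begin by putting the Wigner rotation in a convenient form. Label a
momentum by the vector $a={\bf p}/(p^0+m)$, which ranges over the open
unit ball of $\mathbb R^3$. The corresponding boost is
$B(a)=(1+a\cdot\s)/\sqrt{1-|a|^2}$. A further boost $B(x)$ produces
the rotation $W\in SU(2)$ defined by $B(x)B(a)=B(a')W$. Adding to this
equation its inverse adjoint, $B(-x)B(-a)=B(-a')W$, shows that $W$ is
a positive multiple of $1+(x\cdot\s)(a\cdot\s)$. For $x\neq0$ put
$y=-x/|x|^2$, so that $|y|>1$. The rotation of particle $i$ becomes
\begin{equation}
W_i=(\hat y\cdot\s)(n_i\cdot\s),\qquad n_i=\frac{y-a_i}{|y-a_i|},
\label{wigner}
\end{equation}
with $\hat y=y/|y|$. We write ${\bf a}=(a_1,\dots,a_N)$ and absorb
Jacobians in the wave functions. If $\varrho({\bf a})$ is the momentum
diagonal of $\Omega$, an integrable matrix function, then
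\begin{equation}
\rho_{B(x)}=\int d{\bf a}\;U\varrho({\bf a})U^\dagger,\qquad
U=\bigotimes_iD^{j_i}(W_i).
\label{reduced}
\end{equation}
Any $\Lambda$ is a boost followed by a rotation, and the latter acts
collectively on the spins. It is therefore enough to treat boosts.

Now factor $W_i=(i\hat y\cdot\s)\,R_i\,(-in_1\cdot\s)$, where
\begin{equation}
R_i=\frac{(y-a_i)\cdot(y-a_1)+i[(y-a_i)\times(y-a_1)]\cdot\s}
{|y-a_i|\,|y-a_1|}.
\label{Ri}
\end{equation}
The outer factors are rotations common to all particles. Define the
linear map
\begin{equation}
K(y;{\bf a})Z=U_RZU_R^\dagger-Z,\qquad U_R=\bigotimes_iD^{j_i}(R_i).
\label{K}
\end{equation}
If $X$ is rotationally invariant, $UXU^\dagger-X$ equals
$K(y;{\bf a})X$ up to a collective rotation that depends only on $y$.

The key to (A) is the following fact. For every $\eta>0$ there is a
real smooth function $\nu$, of compact support, such that
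\begin{gather}
\int d{\bf a}\,\nu({\bf a})K(y;{\bf a})=0\quad\text{for all }|y|>1,
\label{nu1}\\
\int d{\bf a}\,\nu=1,\qquad\int d{\bf a}\,\nu_-<\eta,
\label{nu2}
\end{gather}
where $\nu_-=\max(-\nu,0)$. Thus $\nu$ would be a momentum
distribution free of Wigner decoherence, were it not slightly
negative.

Let us first see how this gives (A). Take $\eta$ below the least
eigenvalue of $\rho$ and put $X=\rho-\eta\one$, so that $0<X<\one$.
The function $f=(\sqrt{\nu^2+\delta^2}-\nu)/2$ is smooth and exceeds
$\nu_-$. Let $\kappa\ge0$ be a smooth cutoff equal to one on the
support of $\nu$. For small $\delta>0$ we have $\int\kappa^2f<\eta$,
so $\psi_2=c_0\kappa\sqrt f$ satisfies $\int\psi_2^2=\eta$ for some
$c_0>1$. The function $\psi_1=(\nu+\psi_2^2)^{1/2}$ is smooth too: its
radicand is positive on the support of $\nu$, and elsewhere
$\psi_1=\psi_2$. The operator
\begin{equation}
\Omega=\ket{\psi_1}\bra{\psi_1}\otimes X
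+\ket{\psi_2}\bra{\psi_2}\otimes(\one-X)
\label{Omega}
\end{equation}
is positive, and its diagonal is $\varrho=\nu X+\psi_2^2\one$.
Equations (\ref{reduced})--(\ref{nu2}) give
\begin{equation}
\rho_\Lambda=X+\eta\one=\rho\quad\text{for all }\Lambda,
\end{equation}
and in particular ${\rm Tr}\,\Omega=1$.

To construct $\nu$ we look for a differential operator in $y$ that
annihilates $K$ but not the constant function, and then integrate by
parts. The method borrows from the integration-by-parts identities for
Feynman integrals~\cite{CT} and from the reduction of pole orders in
rational integrals~\cite{Griffiths}. Let
$\partial_\alpha=\partial/\partial y_\alpha$,
$\theta_c=(y-c)\cdot\partial$ for $c\in\mathbb C^3$, and
$\theta=\theta_0$. Let
${\cal A}=\mathbb C[\partial_1,\partial_2,\partial_3]$, let $\m$ be
its ideal generated by the $\partial_\alpha$, and let $\cal D$ be the
algebra generated by $\cal A$ and $\theta$. For a multi-index $\beta$,
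\begin{equation}
\theta\,\partial^\beta=\partial^\beta(\theta-|\beta|).
\label{comm}
\end{equation}
We call the points $a_i$ generic if they are distinct, no three are
collinear, and no four are coplanar. We shall prove that for generic
points there is a finite sum
\begin{equation}
L=\sum_\beta\partial^\beta b_\beta(\theta),\qquad b_0(0)=1,\qquad LK=0,
\label{L}
\end{equation}
where the $b_\beta$ are real polynomials.

For the moment we work with rational functions of $y$ modulo additive
constants. Call such a function {\it tame} if it lies in a module
$M=\sum_l{\cal A}g_l$ whose finite column of generators obeys
\begin{equation}
\theta g=C(\partial)g,
\label{tame}
\end{equation}
where $C$ is a polynomial matrix and all eigenvalues of $C(0)$ are
negative. By Eq.~(\ref{comm}), $\cal D$ preserves tameness. Joining
columns shows that linear combinations of tame functions are tame. We
also have an {\it extension rule}: if $C$ is as above and the entries
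of $\theta_cg-C(\partial)g$ are tame, then so are those of $g$.
Indeed, $\theta-\theta_c\in\m$, and appending to $g$ the generators of
the tame remainders gives a block triangular system of the form
(\ref{tame}).

Put $u_i=|y-a_i|^2$. Let $V$ be the complex span of
$1,y_1,y_2,y_3,|y|^2$, and $V^n$ the span of products of $n$ of its
elements. By a {\it fraction of order} $n$ we mean
\begin{equation}
\frac{P}{u_{i_1}\cdots u_{i_n}},\qquad P\in V^n,
\end{equation}
with repeated indices allowed. Its centers are the distinct points
$a_i$ that occur in the denominator. The entries of the numerator in
Eq.~(\ref{Ri}) lie in $V$. Moreover, $D^{j}(R)\otimes\overline{D^{j}(R)}$
is homogeneous of even degree $4j$ in the entries of $R$ and $\bar R$.
The real and imaginary parts of the entries of $K$ are therefore
combinations of fractions. We now show that, for generic points, every
fraction is tame.

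\textit{One center}: Here $V$ is spanned by $1$, $(y-a_1)_\alpha$, and
$u_1$. A fraction is then a constant plus functions homogeneous in
$y-a_1$ of negative degree. These are eigenfunctions of $\theta_{a_1}$
with negative eigenvalues, so they are tame.

\textit{Two centers}: Write $u=u_1$, $v=u_2$, $d=|a_1-a_2|$, and
$w=u+v-d^2$. Take the third axis through the centers, and let $c$ be
their midpoint. Put $\zeta=y_1+iy_2$ and
$\partial_\pm=\partial_1\pm i\partial_2$. The identities below follow
by direct differentiation from
\begin{gather}
\theta_cu=u+w/2,\quad\theta_cv=v+w/2,\quad\theta_c\zeta=\zeta,
\nonumber\\
\partial_+u=\partial_+v=2\zeta,\quad\partial_+\zeta=0,\quad
\partial_-\zeta=2,\nonumber\\
4d^2\zeta\bar\zeta=4uv-w^2,
\label{rules}
\end{gather}
and their complex conjugates. Now $V$ is spanned by
$1,u,v,\zeta,\bar\zeta$, and $\zeta\bar\zeta$ is quadratic in $u,v$.
Every fraction is thus a combination of the functions $\zeta^k[p,q]$
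and their conjugates, where $[p,q]=u^{-p}v^{-q}$ and the integers
$p,q,k$ satisfy $p+q\ge k\ge0$.

Let first $k=0$. If $p\le0$ or $q\le0$, then $[p,q]$ is a fraction
with at most one center. For $G=[1,1]$ and $H=d^2(u+v)/(2u^2v^2)$ we
have
\begin{align}
(\theta_c+3)G&=H-\frac{1}{2u^2}-\frac{1}{2v^2},\nonumber\\
(\theta_c+3)H&=-\frac{d^2}{4}\,\partial_+\partial_-G\nonumber\\
&\quad+\frac{d^2+u-v}{2u^3}+\frac{d^2+v-u}{2v^3}.
\end{align}
The remainders are sums of one-center fractions, and $C(0)$ has the
double eigenvalue $-3$. Hence $G$ is tame. Next, $\theta_{a_1}u=2u$
and $\theta_{a_1}v=w$ give
\begin{equation}
qd^2[p,q+1]=(\theta_{a_1}+2p+q)[p,q]+q[p-1,q+1].
\label{rec}
\end{equation}
Starting from $G$, this relation with the centers exchanged shows that
all $[p,1]$ are tame. Equation (\ref{rec}) itself then gives all
$[p,q]$, by induction on $p$ and, for fixed $p$, on $q$.

For $k\ge1$ we use
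\begin{equation}
(\theta_c+p+q-k+1)\,\zeta^k[p,q]
=\tfrac14\,\partial_+\big(\zeta^{k-1}w\,[p,q]\big).
\end{equation}
The function differentiated on the right is a combination of
$\zeta^{k-1}[p',q']$ with $p'+q'\ge k-1$, so it is tame by induction
on $k$. Since $p+q-k+1>0$, the extension rule applies. Conjugation
gives the terms with $\bar\zeta$.

For the remaining fractions we use induction on the order $n$.

\textit{Three centers}: Place the centers in the plane $y_3=0$, on a
circle of radius $r$ about the origin. The span $J$ of $u_1,u_2,u_3$
contains $y_1$, $y_2$, and $|y|^2+r^2$. With $h_\pm=y_3\pm ir$ and
$z_\pm=(0,0,\pm ir)$, it follows that
\begin{equation}
h_+h_-\in JV,\qquad h_\pm(y-z_\pm)_\alpha\in JV.
\label{ideal}
\end{equation}
As $V$ is spanned by $J$, $1$, and $y_3$, every element of $V^n$ is a
combination of $h_+$ and $h_-$ modulo $JV^{n-1}$. A factor from $J$
cancels against the denominator and lowers the order. It remains to
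treat $h_\pm u^{-\bf p}$, where
$u^{-\bf p}=u_1^{-p_1}u_2^{-p_2}u_3^{-p_3}$, all $p_i\ge1$, and
$|{\bf p}|=n$.

For $n=3$ and $g=h_\pm/(u_1u_2u_3)$,
\begin{equation}
(\theta_{z_\pm}+3)g=\sum_\alpha\partial_\alpha[(y-z_\pm)_\alpha\,g].
\end{equation}
By Eq.~(\ref{ideal}) the brackets are sums of fractions of order two,
so $g$ is tame. For $n>3$ take $|{\bf p}|=n-1$, with all $p_i\ge1$.
Modulo fractions of order $n-1$, Eq.~(\ref{ideal}) gives
\begin{equation}
\partial_\alpha(h_\pm u^{-\bf p})\equiv
-2\sum_{i=1}^3p_i\,(z_\pm-a_i)_\alpha\,\frac{h_\pm u^{-\bf p}}{u_i}.
\end{equation}
The left side is tame. The three vectors $z_\pm-a_i$ are linearly
independent, because $z_\pm$ lies outside the plane of the centers.
Each $h_\pm u^{-\bf p}/u_i$ is therefore tame, and these are all the
functions required at order $n$.

\textit{Four or more centers}: Place four of them on a sphere of
radius $r$ about the origin. The span $J$ of their $u_i$ contains all
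$y_\alpha$ and $|y|^2+r^2$. Hence $V=J+\mathbb C$, and
$r^2=(|y|^2+r^2)-\sum_\alpha y_\alpha^2$ lies in $JV$. Thus
$V^n=JV^{n-1}$, and the order can be lowered. This completes the
induction.

We can now obtain Eq.~(\ref{L}). Regard $K$ as the finite list of real
and imaginary parts of its entries. It belongs to a direct sum $M$ of
modules of the type (\ref{tame}), which is again of that type. We use
the Artin--Rees lemma~\cite{AM} in the following form: if $M'$ is a
submodule of a finitely generated module $M$ over a Noetherian ring,
and $\m$ is an ideal, then $M'\cap\m^nM\subset\m M'$ for some $n$.
Take $M'={\cal D}K$. The space $M/\m^nM$ is spanned by the
$\partial^\beta g_l$ with $|\beta|<n$. By Eqs.~(\ref{comm}) and
(\ref{tame}), $\theta$ acts on this spanning set by a block triangular
matrix with diagonal blocks $C(0)-|\beta|$. Its characteristic
polynomial $b$ has only negative roots, so $b(0)\neq0$. We have
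$b(\theta)K\in M'\cap\m^nM$, and therefore
\begin{equation}
b(\theta)K=\sum_\alpha\partial_\alpha P_\alpha K,\qquad
P_\alpha\in{\cal D}.
\end{equation}
Set $L=[b(\theta)-\sum_\alpha\partial_\alpha P_\alpha]/b(0)$. Since we
worked modulo constants, we have shown that $LK$ is constant. But
$R_i\to1$ as $|y|\to\infty$, so $K$ has an expansion in strictly
negative powers of $|y|$, a property that $\cal D$ preserves. The
constant is thus zero. As the list $K$ is real, we may replace $L$ by
its real part. This proves Eq.~(\ref{L}).

The operator can be chosen to depend smoothly on the points, which we
now call $\lambda=(\lambda_1,\dots,\lambda_N)$, in some open set.
Indeed, if the order of $L$ is bounded and denominators are cleared,
Eq.~(\ref{L}) is a finite inhomogeneous linear system whose
coefficients are polynomials in $\lambda$. For some bound it is
solvable on a set of positive measure. This set contains a point where
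both the matrix and the augmented matrix attain their maximal ranks.
These ranks then coincide, and Cramer's rule gives a smooth solution
$b_\beta^\lambda$ near that point. Let $\omega(\lambda)$ be a smooth
probability density with compact support in this neighborhood.

We finally spread the configuration over positions and over many
scales, in the manner of F\o lner averaging~\cite{Folner}. Put
$a_i=c+e^\tau\lambda_i$. Since $K$ depends only on the directions
$n_i$,
\begin{equation}
K(y;{\bf a})=K\big(e^{-\tau}(y-c);\lambda\big),
\end{equation}
and Eq.~(\ref{L}) becomes
\begin{equation}
\sum_\beta e^{|\beta|\tau}(-\partial_c)^\beta\,
b^\lambda_\beta(-\partial_\tau)\,K(y;{\bf a})=0.
\label{ibp}
\end{equation}
The operator in this equation no longer involves the observer $y$. Let
$\phi(c)$ be any smooth probability density with compact support in
the unit ball. Let $\chi(\tau)=\chi_0(\tau/T)/T$, where $\chi_0$ is a
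smooth probability density supported in $[-2,-1]$. Define
\begin{align}
\nu_\lambda(c,\tau)&=\sum_\beta\partial^\beta\phi(c)\;
b^\lambda_\beta(\partial_\tau)\big[e^{|\beta|\tau}\chi(\tau)\big],
\nonumber\\
\nu({\bf a})&=\int dc\,d\tau\;e^{-3N\tau}\,
\omega(\lambda)\,\nu_\lambda(c,\tau),
\label{nudef}
\end{align}
with $\lambda_i=e^{-\tau}(a_i-c)$ in the last integral. The function
$\nu$ is smooth and has compact support. On that support every $a_i$
lies within $O(e^{-T})$ of the support of $\phi$, and hence inside the
unit ball for large $T$. In particular, $K$ is smooth there for all
$|y|>1$.

Changing variables from $\bf a$ to $\lambda$ and integrating by parts
in $c$ and $\tau$, we obtain Eq.~(\ref{nu1}) from Eq.~(\ref{ibp}). In
$\int\nu$, the terms with $\beta\ne0$ integrate to zero and the
remaining one gives $b_0^\lambda(0)=1$. To bound $\nu_-$, note that
the terms of $\nu_\lambda$ with $\beta\ne0$ have $L^1$ norm
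$O(e^{-T})$, while every derivative of $\chi$ has $L^1$ norm $O(1/T)$.
Thus $\|\nu_\lambda-\phi\chi\|_1=O(1/T)$, uniformly on the support of
$\omega$. Since $\phi\chi\ge0$, we get $\int\nu_-=O(1/T)$, and
Eq.~(\ref{nu2}) holds for large $T$. The support of $\phi$ is at our
disposal, so (A) is proved.

To see what the construction does, let Alice and Bob hold two
spin-$1/2$ particles. The rotationally invariant states are the Werner
states
\begin{equation}
\rho_F=F\,\Pi_0+\frac{1-F}{3}\,\Pi_1,
\end{equation}
where $\Pi_0$ and $\Pi_1$ project on the singlet and the triplet. They
are entangled, and distillable, exactly when
$F>1/2$~\cite{Werner,Bennett}. For $1/2<F<1$, Eq.~(\ref{Omega}) mixes
a dominant packet, rich in singlets, with a weak packet that is poor
in them. A boost moves weight out of the singlet in the first and into
the singlet in the second. Equation (\ref{nu1}) makes the two changes
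cancel, in every matrix element and for every direction and rapidity.
The result is a strong isoentangled and isodistillable state for all
measures, so the conjecture of Ref.~\cite{LMS} fails for general
two-spin states. The Gaussian packets of that work lose their
distillability when $F$ is close to $1/2$. Here $F$ may be arbitrarily
close to $1/2$, or to $1$, and nothing is lost. The packets can be
taken as narrow as desired, so the effect is present in the regime of
small momentum spread considered there.

Bound entanglement can be made invariant too. Two spin-$3/2$ particles
have rotationally invariant entangled states with positive partial
transpose~\cite{Breuer}, and such states cannot be
distilled~\cite{HHH98}. A small admixture of the identity preserves
these properties and gives full rank. By (A), there is a normalizable
state to which all inertial observers assign the same bound entangled
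spin state.

We turn to (B), which sharpens the observation of Gingrich and
Adami~\cite{GA} that the spin entanglement of a factorized pure state
cannot increase. Fix a boost, and with it $y$. By Eq.~(\ref{wigner}),
the local unitary channel $Z\mapsto UZU^\dagger$ is a polynomial
function $\Psi(n_1,n_2)$ on $S^2\times S^2$. Let $\cal C$ be the
compact convex hull of its values. By Eq.~(\ref{reduced}),
$\rho_\Lambda=\Phi(\rho)$, where $\Phi\in\cal C$ is an average of
$\Psi$. The momentum distribution of a density operator is absolutely
continuous. Polar coordinates about $y$ show that the same is true of
the distribution of $(n_1,n_2)$.

Suppose that $\Phi$ were on the relative boundary of $\cal C$. There
would be an affine function $\ell$, nonnegative and not identically
zero on $\cal C$, with $\ell(\Phi)=0$. The polynomial $\ell\circ\Psi$
would then vanish on a subset of $S^2\times S^2$ of positive measure,
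and hence on all of it, which is a contradiction. So $\Phi$ lies in
the relative interior. For any $\Gamma\in\cal C$ we may therefore
write
\begin{equation}
\Phi=\varepsilon\,\Gamma+(1-\varepsilon)\,\Phi',\qquad
0<\varepsilon<1,\quad\Phi'\in{\cal C}.
\label{split}
\end{equation}
Choose for $\Gamma$ the average of $\Psi$ over
$n_1=(\cos\varphi,\sin\varphi,0)$, with $n_2$ fixed. Then
$n_1\cdot\s=\sigma_1e^{i\varphi\sigma_3}$, and
$D^{j_1}(e^{i\varphi\sigma_3})=e^{2i\varphi J_z}$. The average over
$\varphi$ dephases the first spin completely, so $\Gamma(\rho)$ is
separable. As $\Phi'$ is a mixture of local unitaries,
Eq.~(\ref{strict}) follows for convex measures.

For the distillable entanglement, Eq.~(\ref{split}) shows that $n$
copies of $\rho_\Lambda$ can be prepared by local operations and
classical communication from a binomially distributed number of copies
of $\rho$, with mean $(1-\varepsilon)n$. By the law of large numbers,
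any distillation rate achievable from $\rho_\Lambda$ yields a rate
$1/(1-\varepsilon)$ times as large from $\rho$. This proves (B).

It follows that no factorized state with ${\cal E}(\rho)>0$ is strong
isoentangled for these measures, whatever the shape, width, or
correlations of its momentum distribution. This covers the
concurrence, the negativity, the entanglement of formation, and the
relative entropy of entanglement, all of which are positive on every
entangled pair of qubits. It establishes the conjecture of
Ref.~\cite{LMS} in a class that contains all the states for which
evidence was given. A state with a pure spin marginal is necessarily
factorized, so (B) also excludes $F=1$. For two qubits we arrive at a
complete answer: {\it an entangled spin state can be common to all
inertial observers if and only if it is a Werner state with
$1/2<F<1$.}

The construction also bears on communication without a shared frame,
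because $\psi_1$ and $\psi_2$ do not depend on $X$. Let $\Delta$ be
the dimension of the spin space of the $N$ particles. The map
$Z\mapsto\Delta({\rm Tr}Z)\one-Z$ is completely positive, so
\begin{equation}
\rho\mapsto\frac{\ket{\psi_1}\bra{\psi_1}\otimes\rho
+\ket{\psi_2}\bra{\psi_2}\otimes(\Delta\one-\rho)}{1+\eta\Delta^2}
\end{equation}
defines a quantum channel. For any rotationally invariant input, such
as an unknown logical state encoded in the singlet subspace of four
spins~\cite{BT}, all observers find the same output
$(\rho+\eta\Delta\one)/(1+\eta\Delta^2)$. Sharp momenta are thereby
traded for an arbitrarily small depolarization that is independent of
the frame.

Some questions remain. We have not estimated how strongly the momenta
must be correlated for a given $\eta$, nor classified the invariant
states of deficient rank for higher spins. Our statements concern the
Wigner spin with momenta traced out, and whether a given detector
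measures this observable is a separate matter~\cite{SV}.

To conclude, Wigner decoherence of the reduced spin state is not an
unavoidable consequence of normalizability. It strictly degrades the
entanglement of a pair whose spins and momenta are uncorrelated. A
classical correlation between them, involving only two wave packets,
cancels it for all observers at once. Every rotationally invariant
spin state of full rank, whether distillable or bound entangled, can
in this way be made exactly Lorentz invariant.

\end{document}
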